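\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\mathtt{tb}}
\newcommand{\rot}{\mathtt{rot}}
\newcommand{\Wh}{\operatorname{Wh}}

\numberwithin{equation}{section}

\begin{document}

\title[Non-regular Lagrangian concordances via Liouville flows]{Non-regular Lagrangian concordances between fillable Legendrian knots via Liouville flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dimitroglou Rizell and Golovko: after stabilising and Whitehead doubling, the ends of a decomposable Lagrangian concordance become fillable knots that are joined in the opposite direction by a non-regular Lagrangian concordance. The main point is that, after a zigzag perturbation, any smooth concordance is swept out by trajectories of a Liouville vector field. This replaces both the $h$-principle for totally real embeddings and the Lagrangian approximation theorem. A van Kampen argument replaces Agol's theorem on ribbon concordance.
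\end{abstract}

\subjclass[2020]{Primary 53D12; Secondary 57K33}
\keywords{Legendrian knot, Lagrangian concordance, regular Lagrangian, Liouville vector field, Lagrangian filling}

\maketitle

\section{Introduction and main results}

A Liouville vector field on a symplectic manifold is the vector field $Z$ determined by a primitive $\lambda$ of the symplectic form through $i_Z\omega=\lambda$. Its flow links contact and symplectic topology, since a Legendrian knot in a transverse hypersurface sweeps out a Lagrangian cylinder. When $Z$ is gradient-like for a Morse function one has a Weinstein structure, and in dimension four the resulting handles have index at most two.

A \emph{Lagrangian concordance} from $\Lambda_-$ to $\Lambda_+$ is an embedded Lagrangian cylinder in the symplectisation of the standard contact $S^3$ whose negative and positive ends are the cylinders over these Legendrian knots \cite{Ch}. It is \emph{regular} \cite{EGL} if the standard Weinstein structure can be deformed, keeping the cylinder exact Lagrangian, until the Liouville vector field is tangent to it. It is \emph{decomposable} \cite{ChSlices,EHK} if it is built from Legendrian isotopies, births of standard unknots and saddle moves. Decomposable concordances are regular. Regular ones are \emph{strongly homotopy-ribbon}, meaning that the exterior is obtained from a collar on the exterior of the negative end by attaching $1$-handles and $2$-handles.

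Dimitroglou Rizell and Golovko found non-regular concordances first between stabilised knots \cite{DG1}, and then between fillable knots \cite{DG2}. Both constructions rest on Dimitroglou Rizell's theorem that totally real concordances have Lagrangian approximations \cite{DR}. So do the later non-decomposable endoconcordances of Golovko \cite{Go}. Guadagni \cite{Gu} reversed the concordance from the unknot to $m(9_{46})$ by explicit diagram moves, after five stabilisations, and asked whether such moves suffice in general.

In this note we give a direct proof of the main theorem of \cite{DG2}. Write $S^n\Lambda$ for the result of $n$ positive and $n$ negative stabilisations of $\Lambda$, and $\Sigma(\Lambda,W)$ for the Legendrian Whitehead double of $\Lambda$.

\begin{theorem}[{\cite[Theorem 1.1]{DG2}}]
\label{main}
Suppose that $\Lambda_-$ and $\Lambda_+$ are Legendrian knots that are not smoothly isotopic, and that there is a decomposable Lagrangian concordance $L$ from $\Lambda_-$ to $\Lambda_+$. For every sufficiently large $n$, the knots $\Lambda'_\pm=\Sigma(S^n\Lambda_\pm,W)$ have the following properties.
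\begin{enumerate}
\item They are Lagrangian fillable, and they are not smoothly isotopic.
\item There are Lagrangian concordances $L_-^+$ from $\Lambda'_-$ to $\Lambda'_+$ and $L_+^-$ from $\Lambda'_+$ to $\Lambda'_-$.
\item The concordance $L_-^+$ is regular. The concordance $L_+^-$ is not strongly homotopy-ribbon, so it is neither regular nor decomposable.
\end{enumerate}
\end{theorem}

Here smooth knot types are unoriented. Applying the theorem to the decomposable concordance from the unknot to $m(9_{46})$ gives the following.

\begin{corollary}[\cite{DG2}]
Lagrangian concordance is not anti-symmetric on Lagrangian fillable Legendrian knots.
\end{corollary}

There are two difficulties in Theorem \ref{main}. The first is the existence of $L_+^-$. In \cite{DG2} one shows that the reflection of $L$ is formally totally real \cite{DG1}, applies the $h$-principle for totally real embeddings, and then applies the main theorem of \cite{DR}. We use none of these steps. Instead we perturb a smooth concordance by a zigzag function of one variable, so that the symplectic form changes sign on it along arcs running from end to end. It is then tangent to an explicit Liouville vector field, which need not be gradient-like. The flow of any Legendrian knot near the negative end is automatically embedded and Lagrangian, and this includes all satellites.

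The second difficulty is that $L_+^-$ must not be strongly homotopy-ribbon. In \cite{DG2} this comes from a variant of Agol's theorem \cite{Ag}. Our construction accepts any smooth concordance, so we tie a knotted $2$-sphere into the reflection of $L$ and read the obstruction off van Kampen's theorem.

The plan of reflecting, stabilising and doubling is that of \cite{DG2}, and Part (1) and the regular concordance $L_-^+$ come from the same known facts as there. The flexibility expressed by Theorem \ref{realise} below was discovered, for totally real concordances, in \cite{DR}; what we contribute is its proof by Liouville flow. Spun knots and van Kampen's theorem are also used in \cite[Section 3]{DR}, to produce knotted Lagrangian concordances. The fundamental group obstruction goes back to Gordon \cite{Gor}. Zigzag approximation \cite{EM} and the modification of Liouville forms by exact forms \cite{CE} are standard tools.

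\section{Concordances, stabilisations and Whitehead doubles}
\label{sec:background}

Let $\alpha$ be the standard contact form on $S^3$ and $R$ its Reeb vector field. On $X=\R_t\times S^3$ put $\lambda=e^t\alpha$ and $\omega=d\lambda$. A \emph{concordance} is the oriented image of a smooth embedding
\[
\phi\colon \R_s\times S^1_\theta\to X,\qquad \phi(s,\theta)=(s,\gamma_\pm(\theta))\ \text{ for }\pm s\gg0 .
\]
An \emph{isotopy} of concordances may move the knots $\gamma_\pm$. It preserves the diffeomorphism type of the exterior, together with its two ends. A Lagrangian concordance is always exact, because its fundamental group is generated by a Legendrian end.

For a Legendrian pattern $\Pi\subset J^1S^1$, the satellite $\Sigma(\Lambda,\Pi)$ is the image of $\Pi$ in a standard neighbourhood of $\Lambda$. The stabilisations $S_\pm\Lambda$ are examples, and $S^n=S_+^nS_-^n$. The Whitehead pattern $W$ consists of two parallel strands joined by a clasp. As a smooth knot, $\Sigma(\Lambda,W)$ is the $\tau$-twisted Whitehead double $\Wh_\tau(\Lambda)$ with $\tau=\tb(\Lambda)$.

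Likewise, the satellite of a concordance $C$ is the image of $\R\times\Pi$ in a tubular neighbourhood $\R\times S^1\times D^2$ of $C$. It is determined up to isotopy by a framing of the negative end. For the pattern $W$ and the framing $\tau$ we denote it by $\Wh_\tau(C)$.

We use the following known facts. Only (A) and (B) enter the construction of $L_+^-$.

\begin{itemize}
\item[(A)] Every knot is isotopic, within any given neighbourhood, to a Legendrian knot. The operations $S_\pm$ on oriented Legendrian isotopy classes commute, lower $\tb$ by $1$, and change $\rot$ by $\pm1$ \cite{Et}. Two Legendrian knots of the same oriented smooth type have a common iterated stabilisation \cite{FT}.

\item[(B)] The ends of a Lagrangian concordance have equal $\tb$ and equal $\rot$ \cite{Ch}. A Legendrian isotopy of either end extends to an isotopy of Lagrangian concordances. Indeed, extend it to a contact isotopy, lift this to a Hamiltonian isotopy of $X$, and cut off the Hamiltonian near the other end.

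\item[(C)] For every Legendrian knot $\Lambda$, the double $\Sigma(\Lambda,W)$ has a Lagrangian filling of genus one \cite[Proposition 5.1]{BST}.

\item[(D)] The knot $\Wh_\tau(K)$ determines the unoriented knot $K$. This follows from the uniqueness of the JSJ decomposition, see \cite{Bu}. If $K$ is trivial, the double is a twist knot and its exterior has no essential torus. Otherwise the piece containing the boundary is the hyperbolic exterior of the Whitehead link, whose other boundary torus bounds the solid torus with core $K$.

\item[(E)] Decomposable concordances are regular \cite{CET}; see also \cite[Section 1.1]{Br}. If there is a regular concordance from $\Lambda_-$ to $\Lambda_+$, then there is one from $\Sigma(\Lambda_-,\Pi)$ to $\Sigma(\Lambda_+,\Pi)$ for every $\Pi$ \cite[Theorem 1.11]{Br}. The exterior of a regular concordance is built from its negative end by Weinstein handles \cite[Corollary 1.10]{Br}, so regular concordances are strongly homotopy-ribbon.
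\end{itemize}

\section{Making smooth concordances Lagrangian}
\label{sec:flow}

Call a concordance \emph{striped} if it has a parametrisation $\phi$ such that, for every $s$, the function
\[
\theta\mapsto f(s,\theta):=\omega(\phi_s,\phi_\theta)
\]
has only simple zeros. The subscripts $s,\theta,r$ denote partial derivatives. The model is the cylinder over a generic smooth knot $\gamma$, for which $f=e^s\alpha(\gamma')$. We first make a concordance striped. We then show that, like the model, it is swept out by a Liouville flow.

\subsection{Zigzags}

\begin{lemma}
\label{zigzag}
Every concordance with Legendrian ends is isotopic to a striped concordance.
\end{lemma}

\begin{proof}
Choose a vector field $Y$ on $X$ that equals $R$ outside a compact set and satisfies $\omega(\phi_s,Y)>0$ along the concordance. This is possible because the condition is convex and $\omega(\partial_t,R)=e^t$. For generic such $Y$, the concordance is tangent to $Y$ at only finitely many points $p_i=(s_i,\theta_i)$, and the $\theta_i$ are distinct. Since $\phi_s$ and $Y$ are linearly independent,
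\[
\phi_\theta=b_i\phi_s+c_iY\quad\text{at }p_i,\qquad c_i\neq0 .
\]
Let $\Phi(s,\theta,r)$ be the image of $\phi(s,\theta)$ under the time-$r$ flow of $Y$. Then $\Phi$ is an immersion at $(p,r)$ unless $p$ is one of the $p_i$. For a function $u\colon S^1\to\R$ put
\[
\phi^u(s,\theta)=\Phi(s,\theta,u(\theta)).
\]
We look for $u$ such that $\phi^u$ is striped and embedded. All these maps are cylindrical outside one compact set, so we may argue as on a compact annulus.

\smallskip
\emph{Step 1: a criterion for stripes.} Fix $\varepsilon>0$ such that $\omega(\Phi_s,\Phi_r)>0$ for $|r|\le\varepsilon$. On this region set $m=\omega(\Phi_s,\Phi_\theta)/\omega(\Phi_s,\Phi_r)$. It is independent of $s$ on each end, so some $M>0$ bounds $|m|$, $|m_\theta|$ and $|m_r|$. For $|u|<\varepsilon$ we have
\[
\omega(\phi^u_s,\phi^u_\theta)=\omega(\Phi_s,\Phi_r)\cdot\bigl(u'(\theta)+m(s,\theta,u(\theta))\bigr).
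\]
The second factor can vanish only where $|u'|\le M$, and its $\theta$-derivative is $u''+m_\theta+m_ru'$. Hence all zeros are simple provided that
\begin{equation}
\label{sharp}
|u''|>M+M^2\quad\text{wherever}\quad|u'|\le M .
\end{equation}

\smallskip
\emph{Step 2: the points of tangency.} Recall that a map which is an embedding on each member of a fixed open cover, and is sufficiently $C^0$-close to a fixed embedding, is itself an embedding.

Fix disjoint closed intervals $J_i$ centred at the $\theta_i$. We claim that $\phi^v$ is an embedding whenever $v$ is sufficiently $C^0$-small and $c_iv'\ge0$ on each $J_i$. It is enough to check this near each point $p$, on a neighbourhood independent of $v$. If $p$ is not one of the $p_i$, then $\Phi$ embeds a neighbourhood of $(p,0)$, and $\phi^v$ is the restriction of $\Phi$ to a graph.

For $p=p_i$, take coordinates $x_1,\dots,x_4$ near $\phi(p_i)$ with $Y=\partial_{x_2}$ and $\phi_s(p_i)=\partial_{x_1}$. Then $x=x_1\circ\phi$ and $\theta$ are coordinates near $p_i$, and $x_2\circ\phi=g(x,\theta)$ with $g_\theta(p_i)=c_i$. The first two components of $\phi^v$ are
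\[
(x,\theta)\mapsto\bigl(x,\ g(x,\theta)+v(\theta)\bigr).
\]
On a small rectangle where $c_ig_\theta>0$ and $\theta\in J_i$ we have $c_i(g_\theta+v')>0$, so this map is an embedding. The claim follows.

Fix such a $v$ with $|v|<\varepsilon$ and $|v'|\le2M$, and with $v'=2M\operatorname{sign}(c_i)$ on a short interval $I_i$ centred at $\theta_i$. To get one, let $v'$ be a thin bump on each $J_i$, and cancel the small total integral outside the $J_i$.

\smallskip
\emph{Step 3: the zigzag.} Since $|v'|\le 2M$, we can approximate $v$ uniformly by a piecewise linear function with slopes $\pm2M$ that equals $v$ on the $I_i$. Let $u$ be its convolution with a narrow even bump function of integral one. Then $u=v$ on the middle half of each $I_i$. Wherever $|u'|\le M$, the value $|u''|$ is at least a positive constant divided by the width of the bump. Thus \eqref{sharp} holds when the bump is narrow enough.

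Near each $p_i$ we have $\phi^u=\phi^v$. For every other point $p$, the map $\Phi$ embeds a neighbourhood of the point over $p$ in the graph of $v$. Hence $\phi^u$ is an embedding if $u$ is close enough to $v$. The same arguments apply to the linear interpolations from $0$ to $v$ and from $v$ to $u$, which give the isotopy.
\end{proof}

\subsection{Liouville vector fields}

For a compactly supported function $F$ on $X$, define $Z_F$ by $i_{Z_F}\omega=\lambda+dF$. This Liouville vector field equals $\partial_t$ outside a compact set, so it is complete.

\begin{lemma}
\label{liouville}
Let $C$ be a striped concordance. There is a compactly supported $F$ such that the trajectories of $Z_F$ issuing from the negative end of $C$ sweep out a concordance isotopic to $C$.
\end{lemma}

\begin{proof}
The zeros of $f(s,\cdot)$ move by an isotopy of a finite subset of $S^1$, and they are stationary on each end. After reparametrising the circles $\{s\}\times S^1$, we may assume that they do not depend on $s$. For $s\ll0$ we have $f=e^sk(\theta)$. Since $f(s,\cdot)$ and $k$ have the same zeros, all simple, we can write $f=hk$ with $h(s,\theta)$ smooth and positive. Put
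\[
H(s,\theta)=\int_{-\infty}^sh(\sigma,\theta)\,d\sigma,\qquad V=\frac Hh\,\phi_s .
\]
Then $V$ is a positive multiple of $\phi_s$, and $\phi^*(i_V\omega)=Hk\,d\theta$ is a primitive of $\phi^*\omega=hk\,ds\wedge d\theta$. On each end $e^{-s}h$ is independent of $s$. Hence $V=\partial_t$ on the negative end, and $V=(1+e^{-t}\kappa(\theta))\partial_t$ on the positive end, for some function $\kappa$.

Consider the section $\eta=i_V\omega-\lambda$ of $T^*X|_C$. It vanishes on the negative end and equals $\kappa\alpha$ on the positive end. Its restriction to $TC$ is closed and vanishes on the negative end, so it equals $dF_0$ for a function $F_0$ on $C$ that vanishes there. On the positive end $F_0$ is independent of $t$.

Take a tubular neighbourhood of $C$ that is translation invariant on the ends. For a normal vector $\nu$ at $p\in C$ set $F_1(p,\nu)=F_0(p)+\eta_p(\nu)$, and cut off in $\nu$. We obtain a function $F_1$ on $X$ that vanishes for $t\ll0$, is independent of $t$ for $t\gg0$, and satisfies
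\[
\lambda+dF_1=i_V\omega\quad\text{at all points of }C .
\]

Choose $T$ so large that on $\{t\ge T\}$ the concordance is cylindrical and $|dF_1(R)|<e^t$. Let $F=\chi(t)F_1$, where $0\le\chi\le1$, $\chi=1$ for $t\le T+1$, and $\chi=0$ for $t\ge T+2$. Then $Z_F=V$ along $C\cap\{t\le T+1\}$, and
\[
dt(Z_F)=e^{-t}\omega(Z_F,R)=1+e^{-t}\chi\,dF_1(R)>0\quad\text{for }t\ge T .
\]
So the trajectories sweep out $C$ up to the level $T+1$. They then cross the levels transversely, tracing an isotopy of its positive end, and are vertical for $t\ge T+2$. Undoing this isotopy gives back $C$.
\end{proof}

\subsection{Flowing Legendrian knots}

\begin{theorem}
\label{realise}
Let $C$ be a smooth concordance from $\Lambda_0$ to $\Lambda_1$, where these oriented Legendrian knots have equal $\tb$ and equal $\rot$. For every sufficiently large $n$, $C$ is isotopic to a Lagrangian concordance from $S^n\Lambda_0$ to $S^n\Lambda_1$. Moreover, for every connected Legendrian pattern $\Pi$, the satellite of $C$ with pattern $\Pi$ and framing $\tb(S^n\Lambda_0)$ is isotopic to a Lagrangian concordance from $\Sigma(S^n\Lambda_0,\Pi)$ to $\Sigma(S^n\Lambda_1,\Pi)$.
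\end{theorem}

\begin{proof}
By Lemmas \ref{zigzag} and \ref{liouville}, after an isotopy $C$ is swept out by trajectories of some $Z_F$. Let $K$ be its new negative end. For $y\in S^3$, let $\sigma\mapsto\Psi(\sigma,y)$ be the trajectory of $Z_F$ that equals $(\sigma,y)$ for $\sigma\ll0$. The form $\lambda+dF$ vanishes on $Z_F$, and the time-$\sigma$ flow multiplies it by $e^\sigma$. Thus $\Psi$ is an embedding with
\[
\Psi^*(\lambda+dF)=e^\sigma\alpha .
\]
Reaching the positive end is an open condition on $y$, so it holds on a compact tubular neighbourhood $U$ of $K$. For $y\in U$ and $\sigma\gg0$ we have
\[
\Psi(\sigma,y)=(\sigma+\ell(y),\psi(y)),\qquad e^\ell\psi^*\alpha=\alpha ,
\]
where $\psi\colon U\to S^3$ is a contact embedding preserving the coorientation. Therefore, \emph{for every Legendrian knot $\Gamma\subset U$, the cylinder $\Psi(\R\times\Gamma)$ is a Lagrangian concordance from $\Gamma$ to $\psi(\Gamma)$.}

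Choose a Legendrian knot $\Gamma_0$ isotopic to $K$ in the interior of $U$, and put $\Gamma_1=\psi(\Gamma_0)$. Then $\Psi(\R\times\Gamma_0)$ is isotopic to $C$, so $\Gamma_j$ has the oriented smooth type of $\Lambda_j$ for $j=0,1$. By (A), for every large $n$ there are $a_j,b_j\ge0$ and Legendrian isotopies
\[
S_+^{a_j}S_-^{b_j}\Gamma_j\simeq S^n\Lambda_j .
\]
Here $a_j+b_j=\tb(\Gamma_j)-\tb(\Lambda_j)+2n$ and $a_j-b_j=\rot(\Lambda_j)-\rot(\Gamma_j)$. By (B) and the hypothesis these numbers do not depend on $j$, so $(a_0,b_0)=(a_1,b_1)$.

Form $\Gamma=S_+^{a_0}S_-^{b_0}\Gamma_0$ and its satellite $\Sigma(\Gamma,\Pi)$ inside $U$. The map $\psi$ takes standard neighbourhoods to standard neighbourhoods, so it commutes with stabilisations and satellites. Hence $\Psi(\R\times\Gamma)$ and its satellite $\Psi(\R\times\Sigma(\Gamma,\Pi))$ have the required ends up to Legendrian isotopy. We adjust the ends by (B).
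\end{proof}

The last step is the satellite construction of Cornwell, Ng and Sivek \cite[Theorem 2.4]{CNS}, with $\Psi$ providing the neighbourhood.

\section{Proof of Parts (1) and (2) of Theorem \ref{main}}
\label{sec:12}

By (B), the knots $\Lambda_\pm$, oriented by $L$, have equal $\tb$ and equal $\rot$. Put $\tau=\tb(\Lambda_\pm)-2n$, and take $n$ large enough that $\tau\neq0$. The knots $\Lambda'_\pm$ are fillable by (C). Their smooth types $\Wh_\tau(\Lambda_\pm)$ are different by (D). This proves Part (1).

By (E), $L$ is regular, and applying (E) to the stabilisations and then to $W$ gives a regular concordance $L_-^+$ from $\Lambda'_-$ to $\Lambda'_+$.

Let $D$ be the image of $L$ under $t\mapsto-t$, oriented as a smooth concordance from $\Lambda_+$ to $\Lambda_-$. Let $Q\subset S^4$ be the spun trefoil, a $2$-sphere whose group $\pi_1(S^4\setminus Q)$ is the trefoil group \cite{Ro}. The connected sum $D\#Q$ is again a concordance from $\Lambda_+$ to $\Lambda_-$. For every large $n$, Theorem \ref{realise} gives a Lagrangian concordance $L_+^-$ from $\Lambda'_+$ to $\Lambda'_-$ that is isotopic to $\Wh_\tau(D\#Q)$. This proves Part (2).\qed

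\section{Strongly homotopy-ribbon concordances and knotted spheres}

Seen from its positive end, the exterior of a strongly homotopy-ribbon concordance is built with $2$-handles and $3$-handles. So the knot group of the positive end surjects onto the fundamental group of the exterior; compare \cite{Gor}.

\begin{lemma}
\label{group}
For every concordance $D$ and every $\tau\neq0$, the concordance $\Wh_\tau(D\#Q)$ is not strongly homotopy-ribbon.
\end{lemma}

\begin{proof}
Write $\pi(\cdot)$ for the fundamental group of the exterior of a knot, concordance or $2$-sphere. Let $P$ be the exterior of the Whitehead pattern in the solid torus, and let $T^2$ be the boundary of that solid torus. By van Kampen's theorem, $G=\pi(\Wh_\tau(D))$ is the pushout
\[
G=\pi(D)*_{\pi_1T^2}\pi_1P .
\]

We claim that the meridian $\mu$ of $D$ has infinite order in $G$. The abelianisation $\pi(D)\to\Z$ sends $\mu$ to $1$ and the Seifert longitude to $0$, exactly as for the unknot $O$. It therefore induces a homomorphism
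\[
G\to G_\tau:=\Z*_{\pi_1T^2}\pi_1P=\pi(\Wh_\tau(O)).
\]
Killing $\mu$ in $G_\tau$ gives the quotient of $\pi_1P$ by the normal closure of $\pi_1T^2$. This quotient does not depend on $\tau$, and it is cyclic because $\Wh_0(O)$ is the unknot. For $\tau\neq0$, the twist knot $\Wh_\tau(O)$ has non-trivial Alexander polynomial, so $G_\tau$ is not cyclic. Hence $\mu\neq1$ in $G_\tau$. Knot groups are torsion-free \cite{Ro}, and the claim follows.

The sum with $Q$ takes place in a small ball away from the ends. By van Kampen's theorem it replaces $\pi(D)$ by $\pi(Q)*_{\langle\mu\rangle}\pi(D)$, where $\pi_1T^2$ and the knot group of the positive end map through the second factor. Consequently
\[
\pi(\Wh_\tau(D\#Q))=\pi(Q)*_{\langle\mu\rangle}G ,
\]
and the knot group of the positive end of $\Wh_\tau(D\#Q)$ maps into $G$. Since $\mu$ has infinite order in both factors, this is an amalgamated free product, in which the factors embed and intersect in $\langle\mu\rangle$. As $\pi(Q)$ is not cyclic, $G$ is a proper subgroup. So the knot group of the positive end does not surject.
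\end{proof}

\section{Proof of Part (3) of Theorem \ref{main}}

The concordance $L_-^+$ of Section \ref{sec:12} is regular by construction. The concordance $L_+^-$ is isotopic to $\Wh_\tau(D\#Q)$ with $\tau\neq0$, so it is not strongly homotopy-ribbon by Lemma \ref{group}. By (E) it is neither regular nor decomposable.\qed

\begin{remark}
Decomposability of $L$ was used only to obtain the regular concordance $L_-^+$, and the hypothesis on the smooth types of $\Lambda_\pm$ only in Part (1). Thus a non-regular $L_+^-$ exists for every Lagrangian concordance $L$. For a trivial cylinder this says that, for every $\Lambda$ and every large $n$, the fillable knot $\Sigma(S^n\Lambda,W)$ has a non-regular Lagrangian concordance to itself; compare \cite{Go}.
\end{remark}

\begin{remark}
The summand $Q$ serves only to avoid Agol's theorem. With that theorem, used as in \cite{DG2}, no concordance from $\Lambda'_+$ to $\Lambda'_-$ is strongly homotopy-ribbon, so one could also apply Theorem \ref{realise} to $D$ itself.
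\end{remark}

\end{document}
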